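\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{fac}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{asn}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathsf{d}}
\newcommand{\sph}{\mathsf{sph}}
\newcommand{\Is}{\mathsf{Is}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
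\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bO}{\boldsymbol{O}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}

\title[A short proof of the perceptron free energy CLT]
{A short proof of the free energy CLT for symmetric perceptrons, including the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du, Gong, Huang and Li proved a Gaussian CLT for the free energy of spherical and Ising perceptrons with even activation. It holds throughout a second moment regime, and its variance is $\frac16\log N$ on the critical boundary of that regime. We give a short proof of their theorem, valid for every square-integrable even activation.

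We first replace the activation by a smooth one with the same low-order Hermite coefficients. We then compute fractional moments of the spherical partition function, one constraint at a time, from a single integration by parts identity. The cubic term in this identity has a sign, so the computation continues into the critical window, and a second moment estimate covers the constraints that remain. No Hopfield model, local law, or limit theorem for eigenvalues is used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}
\label{s:intro}

Fix a constraint density $\alpha>0$ and an even Borel function $\phi:\R\to[0,\infty)$, the activation, with
\begin{equation}\label{e:L2}
  0<\E[\phi(Z)^2]<\infty .
\end{equation}
Here and below $Z,Z'$ are independent standard Gaussians. Put $M=\lfloor\alpha N\rfloor$ and let $\bg^1,\ldots,\bg^M$ be independent standard Gaussian vectors in $\R^N$. We scale spins to unit length, so that $\mu^\sph$ is the uniform law on $\mathbb S^{N-1}$ and $\mu^\Is$ is the uniform law on $\{\pm N^{-1/2}\}^N$. For $\ast\in\{\sph,\Is\}$, the perceptron partition function is
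\[
  Z_N^\ast=\int\prod_{a=1}^M\phi\big((\bg^a,\bx)\big)\,\mu^\ast(\de\bx).
\]
With Ising spins, the choices $\phi(x)=\one\{|x|\le\kappa\}$, $\one\{|x|\ge\kappa\}$ and $\cosh(\gamma x)$ give the symmetric binary perceptron, the $U$-perceptron \cite{APZ19}, and the bipartite Sherrington--Kirkpatrick (SK) model.

Du, Gong, Huang and Li \cite{DGHL26} recently found the limiting law of $\log Z_N^\ast$ in a second moment regime that includes critical points. The purpose of this paper is to prove their theorem by a much shorter argument. To state it, set
\[
  m_\phi=\E[\phi(Z)],\qquad \psi=\phi/m_\phi,\qquad s=\E[Z^2\psi(Z)]>0,\qquad b=s-1,\qquad \theta=\alpha b^2 .
\]
For $q\in[-1,1]$, the pairs of configurations with overlap $q$ contribute to the normalized second moment at the exponential rate
\[
  \cF_\ast(q)=\alpha\log\Phi(q)-I_\ast(q),\qquad
  \Phi(q)=\E\big[\psi(Z)\,\psi(qZ+\sqrt{1-q^2}\,Z')\big],
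\]
where
\begin{align*}
  I_\sph(q)&=-\tfrac12\log(1-q^2)=\sum_{j\ge1}\frac{q^{2j}}{2j},\\
  I_\Is(q)&=\tfrac{1+q}2\log(1+q)+\tfrac{1-q}2\log(1-q)=\sum_{j\ge1}\frac{q^{2j}}{2j(2j-1)}.
\end{align*}

\begin{asn}[Second moment regime for the model $\ast$]\label{a:2mt}
For every nonzero $q\in[-1,1]$ we have $\cF_\ast(q)<\cF_\ast(0)=0$.
\end{asn}

Because $\cF_\ast''(0)=\theta-1$, the assumption forces $\theta\le1$. The case $\theta=1$ is called critical. Examples and phase diagrams are given in \cite[\S1.1]{DGHL26}. Note also that $I_\Is\le I_\sph$, so the Ising assumption implies the spherical one.

\begin{thm}[Perceptron free energy CLT]\label{t:main}
Let $\ast\in\{\sph,\Is\}$ satisfy Assumption~\ref{a:2mt}, and let $\sigma\ge0$ be given by
\[
  \sigma^2=\begin{cases}-\frac12\log(1-\theta),&\theta<1,\\[2pt] \frac16\log N,&\theta=1.\end{cases}
\]
If $s\ne1$, then as $N\to\infty$,
\[
  \frac{\log Z_N^\ast-M\log m_\phi+\sigma^2/2}{\sigma}\ \xrightarrow{\ d\ }\ \cN(0,1).
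\]
If $s=1$, then $\log Z_N^\ast-M\log m_\phi\to0$ in probability.
\end{thm}

\begin{rmk}
This is \cite[Theorem~1.2]{DGHL26}. There $\phi$ is assumed piecewise continuous with $\phi(x)\le e^{o(x^2)}$ at infinity, which implies square integrability. We need only \eqref{e:L2}.
\end{rmk}

\subsection{Proof method: fractional moments of a smoothed spherical model}

For $0\le m\le M$ let
\[
  W_m^\ast=\int\prod_{a=1}^m\psi\big((\bg^a,\bx)\big)\,\mu^\ast(\de\bx),
\]
so that $\E W_m^\ast=1$ and $\log W_M^\ast=\log Z_N^\ast-M\log m_\phi$. Call a function \emph{regular} if it is the sum of a positive constant and a nonnegative even function in $C_c^\infty(\R)$. The first step reduces the problem to regular activations.

\begin{ppn}[Proved in \S\ref{s:smooth}]\label{p:smooth}
Let $\ast$ satisfy Assumption~\ref{a:2mt}. There is a regular activation $\tilde\psi$, independent of $N$, with $\E\tilde\psi(Z)=1$ and $\E[Z^2\tilde\psi(Z)]=s$, that satisfies Assumption~\ref{a:2mt} for the same $\alpha$ and $\ast$. Its partition function $\widetilde W_M^\ast$, built from the same disorder, obeys
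\[
  \E\big[(W_M^\ast-\widetilde W_M^\ast)^2\big]=O(1/N).
\]
\end{ppn}

The other two steps concern the spherical model with $M_0$ constraints, where
\begin{equation}\label{e:M0}
  M_0=\begin{cases}M,&\theta<1,\\ M-\lceil N^{2/3}\log^{-7}N\rceil,&\theta=1.\end{cases}
\end{equation}

\begin{thm}[Proved in \S\ref{s:comparison}]\label{t:comparison}
If $\psi$ is regular and $\ast$ satisfies Assumption~\ref{a:2mt}, then $W_M^\ast/W_{M_0}^\sph\to1$ in probability.
\end{thm}

\begin{thm}[Proved in \S\ref{s:clt}]\label{t:clt}
Suppose $\psi$ is regular and the spherical model satisfies Assumption~\ref{a:2mt}. If $s\neq1$, then $(\log W_{M_0}^\sph+\sigma^2/2)/\sigma\to\cN(0,1)$ in distribution. If $s=1$, then $\log W_{M_0}^\sph\to0$ in probability.
\end{thm}

Since $\sigma^2/2\le\frac1{12}\log N$ for large $N$, Theorem~\ref{t:clt} implies that
\begin{equation}\label{e:lower}
  \bbP\big(W_{M_0}^\sph\ge N^{-1/10}\big)\to1 .
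\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\tilde\psi$ from Proposition~\ref{p:smooth}. It has the same $s$, $\theta$ and $\sigma$ as $\psi$, and Theorems~\ref{t:comparison} and~\ref{t:clt} apply to it. By Proposition~\ref{p:smooth} and \eqref{e:lower}, $(W_M^\ast-\widetilde W_M^\ast)/\widetilde W_{M_0}^\sph\to0$ in probability. Theorem~\ref{t:comparison} then gives $\log W_M^\ast-\log\widetilde W_{M_0}^\sph\to0$ in probability, and Theorem~\ref{t:clt} finishes the proof.
\end{proof}

\subsection{Related work}

Abbe, Li and Sly \cite{ALS22} obtained a lognormal limit for the symmetric binary perceptron by small subgraph conditioning. For the critical SK model, the CLT with variance $\frac16\log N$ is due to Landon \cite{Lan22} for spherical spins and to Du and Huang \cite{DH26} for Ising spins. It was extended across the critical window in \cite{JKOP24,CLSX26}. These proofs, like that of \cite{DGHL26}, draw the Gaussian limit from the log determinant of a random matrix near its spectral edge.

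Our route is closer to the cavity analysis of the near-critical SK model by Talagrand and Chatterjee \cite[\S11.7]{Tal11} and by Dey and Kang \cite{DK26}. The SK analogue of our equation \eqref{e:cavity} belongs to that line of work. Dey and Kang use the sign of its cubic term to bound the overlap from above, and they prove a CLT when $1-\beta^2\gtrsim N^{-1/3}$. They also suggest reaching $\beta=1$ by comparison with a slightly subcritical system. Revealing the disorder gradually to prove a free energy CLT goes back to Comets and Neveu \cite{CN95}, and adding constraints one at a time is a standard device for perceptrons \cite{Tal11,PX21}. Fractional moments of the partition function are also a familiar tool in spin glasses; see \cite{AL26} for a recent use.

\subsection{Relation to the original proof}

The proof in \cite{DGHL26} compares the perceptron in $L^2$ with a spherical Hopfield model. It needs inverse moments of the Hopfield partition function under three planted laws, a stability estimate for that partition function at the soft edge, and a Hopfield CLT. These rest on moments of characteristic polynomials, local laws and rigidity, and log determinant CLTs at both Wishart edges. None of these ingredients appears here. From random matrix theory we use only Gordon's bound on expected singular values and Householder bidiagonalization (Fact~\ref{f:matrix}). In exchange, we do not recover the Hopfield comparison \cite[Theorem~1.7]{DGHL26}, which is of independent interest.

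Section~\ref{s:comparison} keeps two ideas from the earlier proofs. Dividing by a spherical partition function, so that the first moment is exact, is the sphere-to-cube argument of \cite{DH26}. The observation that a planted pair with overlap well above $N^{-1/3}$ creates a spectral outlier is from \cite{DH26,DGHL26}, and our test vectors are adapted from \cite[Lemmas~4.7--4.8]{DGHL26} (see also \cite{LR10}). We prove the weaker statements that we need in full. The savings come from the smoothing in \S\ref{s:smooth} and the fractional moment computation in \S\ref{s:clt}.

\subsection*{Notation}

All estimates are for large $N$. The constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on $\psi$ and $\alpha$ unless stated otherwise. For unit vectors $\bx^1,\bx^2,\ldots$ we write $R_{ij}=(\bx^i,\bx^j)$, and we abbreviate $R=R_{12}$ and $T=R_{12}R_{23}R_{13}$. The law of $R$ under $\mu^\ast\otimes\mu^\ast$ is $\rho^\ast$. Finally, $\la\cdot\ra_m$ averages over independent replicas $\bx^1,\bx^2,\ldots$ from the spherical Gibbs measure with $m$ constraints, whose density with respect to $\mu^\sph$ is $\prod_{a\le m}\psi((\bg^a,\bx))/W_m^\sph$.

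\section{Proof overview}
\label{s:overview}

This section states two elementary lemmas that are used throughout, and then explains the proofs of Theorems~\ref{t:comparison} and~\ref{t:clt}.

\subsection{Second moments and Gaussian expansions}

Let $(a_j)_{j\ge0}$ be the coefficients of $\psi$ in the orthonormal Hermite basis. Then $a_0=1$, $a_2=b/\sqrt2$, the odd coefficients vanish, and $\Phi(q)=\sum_ja_j^2q^j$. So $\Phi$ is continuous on $[-1,1]$ and analytic on $(-1,1)$, and uniformly on $[-1,1]$,
\begin{equation}\label{e:Phi}
  1+\tfrac12b^2q^2\le\Phi(q)\le1+\tfrac12b^2q^2+Cq^4 .
\end{equation}
We measure the distance of the system with $m$ constraints from criticality by
\[
  \delta_m=1-b^2m/N\in[1-\theta,1].
\]

\begin{lem}[Proved in \S\ref{ss:deferred}]\label{l:second}
Let $\ast$ satisfy Assumption~\ref{a:2mt}. There are $c_0>0$ and an even integer $k\ge2$, with $k=2$ if $\theta<1$, such that $\cF_\ast(q)\le-c_0q^k$ on $[-1,1]$. For every $m\le M$ and Borel $f\ge0$,
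\begin{align}
  \int f\,\Phi^m\,\de\rho^\ast&\le CN\sup_q f(q)\,e^{-c_0Nq^k/2},\label{e:second-k}\\
  \int f\,\Phi^m\,\de\rho^\ast&\le CN\sup_q f(q)\,e^{-cN\delta_mq^2}.\label{e:second-delta}
\end{align}
Moreover, the measure $\Phi^m\,\de\rho^\sph$ has Lebesgue density at most $C\sqrt N$.
\end{lem}

Let $\bg$ be a standard Gaussian vector in $\R^N$. We write $\E_{\bg}$ for expectation over $\bg$ alone, and $S_i=(\bg,\bx^i)$. Call a smooth function \emph{tame} if it and all its derivatives grow at most polynomially.

\begin{lem}[Proved in \S\ref{ss:deferred}]\label{l:gauss}
Let $F(z)=f_1(z_1)\cdots f_n(z_n)$ with each $f_i$ tame. Given unit vectors $\bx^1,\ldots,\bx^n$, put $r=\max_{i<j}|R_{ij}|$ and $\cD=\sum_{i<j}R_{ij}\partial_i\partial_j$. For independent standard Gaussians $Z_1,\ldots,Z_n$ and every $K\ge1$,
\[
  \E_{\bg}F(S_1,\ldots,S_n)=\sum_{\ell=0}^{K-1}\frac1{\ell!}\,\E\big[\cD^\ell F(Z_1,\ldots,Z_n)\big]+O(r^K).
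\]
The implicit constant depends only on $F$ and $K$.
\end{lem}

\subsection{The cavity equation}

Fix $\lambda\in(0,1]$, and let $\nu_m$ be the average of $\la\cdot\ra_m$ over the disorder tilted by $(W_m^\sph)^\lambda$. One more constraint changes $\log\E[(W_m^\sph)^\lambda]$ by about $\frac14\lambda(\lambda-1)b^2\nu_m(R^2)$. Theorem~\ref{t:clt} therefore reduces to showing that
\[
  V=\frac{b^2}2\sum_{m<M_0}\nu_m(R^2)
\]
equals $\sigma^2+o(\sigma)$ when $\lambda$ is of order $1/\sigma$. The tilt has a second use. Since $\lambda>0$, Jensen's inequality turns \eqref{e:second-delta} directly into the bound $|R|\lesssim(N\delta_m)^{-1/2}$ under $\nu_m$, up to logarithms. No lower tail estimate for $W_m^\sph$ is needed.

Integration by parts on the sphere gives (Proposition~\ref{p:cavity})
\[
  N\delta_m\,\nu_m(R^2)+(2-\lambda)sb^2(m+1)\,\nu_m(T)=1+o(1).
\]
Up to logarithms, the cubic term is at most $(N\delta_m^3)^{-1/2}$. So $\nu_m(R^2)\approx1/(N\delta_m)$ while $\delta_m$ is above $N^{-1/3}\log^3N$, and at criticality these $m$ contribute about $\frac16\log N$ to $V$. For smaller $\delta_m$ we cannot evaluate the cubic term. It is nonnegative, however, so $1/(N\delta_m)$ remains an asymptotic upper bound. The remaining $m<M_0$ thus contribute only $O(\log\log N)$.

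\subsection{Comparison strategy}

Theorem~\ref{t:comparison} is proved by a second moment computation for $W_M^\ast/W_{M_0}^\sph$ on a likely event. The second moment is an integral over overlaps $q$, which we split at
\begin{equation}\label{e:qN}
  q_N=N^{-1/3}\log^3N .
\end{equation}
For $|q|\le q_N$, the last $M-M_0$ constraints have a negligible effect because $(M-M_0)q_N^2\to0$, and $\rho^\Is$ is close to $\rho^\sph$ because $Nq_N^4\to0$. Larger overlaps are excluded either by Assumption~\ref{a:2mt} or by requiring that the disorder has no outlying singular value. We need only convergence in probability, so we may also require $W_{M_0}^\sph\ge N^{-1/10}$. This removes the need for inverse moments.

\subsection*{Organization of the paper}

\begin{itemize}
  \item \S\ref{s:comparison} proves Lemmas~\ref{l:second}--\ref{l:gauss}, and proves Theorem~\ref{t:comparison} using \eqref{e:lower}.
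  \item \S\ref{s:smooth} proves Proposition~\ref{p:smooth}, using only Lemma~\ref{l:second}.
  \item \S\ref{s:clt} proves Theorem~\ref{t:clt}, and hence \eqref{e:lower}, using only Lemmas~\ref{l:second}--\ref{l:gauss}.
\end{itemize}

\section{Proof of the comparison theorem}
\label{s:comparison}

Except in the proofs of Lemmas~\ref{l:second}--\ref{l:gauss}, $\psi$ is regular in this section. Let $\bG$ be the $M_0\times N$ matrix with rows $\bg^1,\ldots,\bg^{M_0}$. A function or event is \emph{invariant} if it depends only on $\bG$ and is unchanged by $\bG\mapsto\bG\bO$ for every orthogonal $\bO$. For example, $W_{M_0}^\sph$ is invariant.

\subsection{Inputs to the proof}

\begin{dfn}[Planted model]
For unit vectors $\bx^1,\bx^2$ with overlap $q$, let $\bbP_q$ be the law under which the rows of $\bG$ are independent, each with density
\[
  p_q(\bg)=\psi(S_1)\psi(S_2)/\Phi(q)
\]
with respect to the standard Gaussian law. Its expectation is denoted by $\E_q$.
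\end{dfn}

For invariant $H$, the value $\E_qH$ does not depend on the choice of $\bx^1,\bx^2$. It is even in $q$, because $\psi$ is even.

\begin{lem}[Proved in \S\ref{ss:deferred}]\label{l:stable}
Let $H$ be invariant with $0\le H\le1$. If $|q|,|q'|\le\frac12$ and $|q-q'|\le1/N$, then $|\E_qH-\E_{q'}H|\le CN^{-1/2}$.
\end{lem}

\begin{lem}[Proved in \S\ref{ss:outlier}]\label{l:outlier}
Suppose $\theta=1$. There is an invariant event $\cE$ with $\bbP(\cE)\to1$ such that $\bbP_q(\cE)\le e^{-c\log^2N}$ whenever $q_N\le|q|\le1/\log N$.
\end{lem}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{t:comparison}]
Let $\cE$ be the event of Lemma~\ref{l:outlier} if $\theta=1$, and the whole space if $\theta<1$. Write $W=W_{M_0}^\sph$ and
\[
  \cG=\cE\cap\{W\ge N^{-1/10}\},\qquad X=\one_\cG\,W_M^\ast/W,\qquad J(q)=\E_q[\one_\cG W^{-2}]\le N^{1/5}.
\]
The event $\cG$ is invariant, and $\bbP(\cG)\to1$ by \eqref{e:lower}.

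By invariance, $\E[\one_\cG W^{-1}\prod_{a\le M_0}\psi((\bg^a,\bx))]$ is the same for every unit vector $\bx$. Its average over $\mu^\sph$ is $\bbP(\cG)$. Its average over $\mu^\ast$ is $\E X$, because each of the last $M-M_0$ constraints integrates to $1$. Thus $\E X=\bbP(\cG)\to1$, and it suffices to show that $\E X^2\le1+o(1)$. Expanding the squares $(W_M^\ast)^2$ and $W^2$ gives
\begin{equation}\label{e:two-integrals}
  \E X^2=\int J\,\Phi^M\,\de\rho^\ast,\qquad \int J\,\Phi^{M_0}\,\de\rho^\sph=\bbP(\cG)\le1 .
\end{equation}

\emph{Tail.} By \eqref{e:second-k}, the range $|q|>q_N$ contributes at most
\[
  CN^{6/5}\sup_{|q|>q_N}\bbP_q(\cE)\,e^{-c_0Nq^k/2}
\]
to $\E X^2$. If $\theta<1$, this is $o(1)$ because $k=2$. If $\theta=1$, it is $o(1)$ by Lemma~\ref{l:outlier} for $|q|\le1/\log N$, and by the exponential factor for larger $|q|$.

\emph{Central window.} If $|q|\le q_N$ and $|q-q'|\le1/N$, then
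\begin{equation}\label{e:Phi-close}
  M\log\Phi(q)-M_0\log\Phi(q')=O\big((M-M_0)q_N^2+q_N\big)=o(1).
\end{equation}
Taking $q'=q$ and using \eqref{e:two-integrals} settles the spherical case.

For the Ising case, let $q$ be an atom of $\rho^\Is$ with $|q|\le q_N$. As $Nq_N^4\to0$, Stirling's formula shows that $\rho^\Is(\{q\})$ and $\rho^\sph([q-\frac1N,q+\frac1N])$ both equal $(1+o(1))\sqrt{2/(\pi N)}\,e^{-Nq^2/2}$, uniformly in $q$. For $q'$ in this interval, Lemma~\ref{l:stable} gives $J(q)\le J(q')+CN^{1/5-1/2}$. The atoms are spaced $2/N$ apart, so summing over them and using \eqref{e:Phi-close} yields
\[
  \int_{|q|\le q_N}J\,\Phi^M\,\de\rho^\Is
  \le(1+o(1))\int_{|q|\le2q_N}\big(J+CN^{1/5-1/2}\big)\Phi^{M_0}\,\de\rho^\sph .
\]
By \eqref{e:two-integrals} and the density bound in Lemma~\ref{l:second}, the last integral is at most $1+CN^{1/5}q_N=1+o(1)$.
\end{proof}

\subsection{Deferred proofs}
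\label{ss:deferred}

\begin{proof}[Proof of Lemma~\ref{l:second}]
The function $\cF_\ast$ is even, analytic near $0$, and negative away from $0$. Its first nonzero Taylor term is therefore a negative multiple of $q^k$ with $k$ even, and $k=2$ if $\cF_\ast''(0)=\theta-1<0$. Since $\cF_\ast:[-1,1]\to[-\infty,0]$ is continuous, compactness gives $c_0$.

Put
\[
  \Gamma(q)=m\log\Phi(q)-NI_\ast(q)=N\cF_\ast(q)-(\alpha N-m)\log\Phi(q)\le-c_0Nq^k .
\]
The measure $\rho^\Is$ has $N+1$ atoms, and $\rho^\Is(\{q\})\le e^{-NI_\Is(q)}$ by the Chernoff bound. The density of $\rho^\sph$ is at most $\sqrt Ne^{-(N-3)I_\sph(q)}$, so the density of $\Phi^m\,\de\rho^\sph$ is at most
\[
  \sqrt N\,\Phi^{3m/N}e^{(1-3/N)\Gamma}\le C\sqrt N\,e^{\Gamma/2}\le C\sqrt N .
\]
In both models, then, $\int f\Phi^m\,\de\rho^\ast\le CN\sup fe^{\Gamma/2}$. This proves \eqref{e:second-k}, and also \eqref{e:second-delta} when $\theta<1$. When $\theta=1$ we have $\alpha N-m=\alpha N\delta_m$, and $\log\Phi(q)\ge cq^2$ by \eqref{e:Phi}. Hence $\Gamma(q)\le-cN\delta_mq^2$, which gives \eqref{e:second-delta}.
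\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:gauss}]
Take the $Z_i$ independent of $\bg$, and let $Y_t=(\sqrt t\,S_i+\sqrt{1-t}\,Z_i)_{i\le n}$ for $t\in[0,1]$. Gaussian integration by parts gives $\frac{\de^\ell}{\de t^\ell}\E F(Y_t)=\E[\cD^\ell F(Y_t)]$. Each coordinate of $Y_t$ is a standard Gaussian, so this derivative is $O(r^\ell)$ uniformly in $t$. Now apply Taylor's theorem at $t=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:stable}]
Plant the pairs $(\be_1,\by_q)$ and $(\be_1,\by_{q'})$, where $\by_q=q\be_1+\sqrt{1-q^2}\,\be_2$. Then $\|\by_q-\by_{q'}\|\le2/N$. Since $\psi$ is regular, we have $p_{q'}\ge c$ and
\[
  |p_q(\bg)-p_{q'}(\bg)|\le C\big(|(\bg,\by_q-\by_{q'})|+1/N\big).
\]
The relative entropy of the two laws of one row is thus at most $\E_{\bg}[(p_q-p_{q'})^2/p_{q'}]\le CN^{-2}$. Over $M_0$ rows it is at most $C/N$, and Pinsker's inequality gives the claim.
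\end{proof}

\subsection{A planted pair creates an outlier}
\label{ss:outlier}

We use two classical results on Gaussian matrices.

\begin{fac}\label{f:matrix}
Let $\bA$ be an $m\times n$ matrix of independent standard Gaussians.
\begin{enumerate}[label=(\alph*)]
  \item\label{i:gordon} \textup{(Gordon; see \cite[Theorem~II.13]{DS01}.)} The largest singular value of $\bA$ has mean at most $\sqrt m+\sqrt n$. If $m\ge n$, the smallest has mean at least $\sqrt m-\sqrt n$.
  \item\label{i:bidiag} \textup{(Bidiagonalization; see \cite{Sil85,DE02}.)} If $\bv\in\R^m$ is independent of $\bA$, then $[\bv,\bA]=\bU\bB\bV$ with $\bU,\bV$ orthogonal and $\bB$ upper bidiagonal. Here $B_{11}=\|\bv\|$, and the entries $B_{j,j+1}\sim\chi_{n+1-j}$ and $B_{j+1,j+1}\sim\chi_{m-j}$, for $1\le j<\min(m,n)$, are independent.
\end{enumerate}
\end{fac}

\begin{proof}[Proof of Lemma~\ref{l:outlier}]
Write $m=M_0=b^{-2}N+O(N^{2/3})$ and $\eps=\operatorname{sgn}b$. If $\eps=-1$, then $|b|<1$ and so $\alpha>1$. Let $\omega$ be the largest singular value of $\bG$ if $\eps=1$, and the smallest if $\eps=-1$. Define
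\[
  \kappa=\sqrt m+\eps\sqrt N\asymp\sqrt N,\qquad D=\eps(\omega-\kappa),\qquad \cE=\{D\le N^{-1/6}\log^2N\}.
\]
The event $\cE$ is invariant. We may assume $q>0$, and we plant the two vectors $\sqrt{(1+q)/2}\,\be_1\pm\sqrt{(1-q)/2}\,\be_2$. Under both $\bbP$ and $\bbP_q$, the last $N-2$ columns of $\bG$ then form a standard Gaussian matrix $\bA$ independent of the first column $\bv$. Let $\bB$ be the bidiagonal form of $[\bv,\bA]$. In this proof, an event is \emph{typical} if it fails with probability at most $e^{-c\log^2N}$.

\emph{Step 1: a test vector bound.} Let $L=\lceil N^{1/3}\rceil$, and let $f(t)$ be either $t(1-t)$ or $1-t$. Set $u_j=f((j-1)/L)$ for $1\le j\le L+1$. Let $\bw\in\R^m$ have coordinates $w_j=\eps^ju_j$ for $j\le L$ and $w_j=0$ otherwise, so that $\|\bw\|^2\asymp N^{1/3}$. We have
\begin{equation}\label{e:rayleigh}
  \eps\,\omega^2\|\bw\|^2\ge\eps\,\|\bB^\top\bw\|^2 .
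\end{equation}
For $\eps=1$, this holds because deleting a column cannot increase the operator norm. For $\eps=-1$, deleting a column cannot decrease the smallest singular value. In that case the nonzero rows of $\bB$ form a square matrix, which has the same singular values as its transpose.

Next, $\|\bB^\top\bw\|^2=u_1^2\|\bv\|^2+Q$, where $Q=\sum_{j=1}^L(B_{j,j+1}u_j+\eps B_{j+1,j+1}u_{j+1})^2$. Using $\E\chi_n=\sqrt n+O(n^{-1/2})$ and $u_{L+1}=0$, we find
\begin{align*}
  \E Q&=\sum_{j=1}^L\big(\sqrt N\,u_j+\eps\sqrt m\,u_{j+1}\big)^2+O(L^2)\\
  &=\kappa^2\|\bw\|^2-\big(m+\eps\sqrt{mN}\big)u_1^2-\eps\sqrt{mN}\sum_{j=1}^L(u_j-u_{j+1})^2+O(L^2).
\end{align*}
The last two terms are $O(N^{2/3})$, and $\E Q=O(N^{4/3})$. If each $\chi$ variable is written as the norm of a standard Gaussian vector, then $\sqrt Q$ is a $2$-Lipschitz function of these vectors. By Gaussian concentration, typically $|\sqrt Q-\sqrt{\E Q}|\le\log N$, and so $|Q-\E Q|\le CN^{2/3}\log N$. Substituting into \eqref{e:rayleigh} shows that under either $\bbP$ or $\bbP_q$, typically
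\begin{equation}\label{e:test}
  D\,(\omega+\kappa)\|\bw\|^2\ge u_1^2\Delta-CN^{2/3}\log N,\qquad\text{where }\ \Delta=\eps(\|\bv\|^2-m)-\sqrt{mN}.
\end{equation}

\emph{Step 2: the null law.} Take $f(t)=t(1-t)$, so that $u_1=0$. By \eqref{e:test}, typically $D\ge-CN^{-1/6}\log N$. Since $\E D^2\le CN^2$, Cauchy--Schwarz gives $\E D_-\le CN^{-1/6}\log N$. Fact~\ref{f:matrix}\ref{i:gordon} says that $\E D\le0$, so $\E D_+\le\E D_-$. Markov's inequality now yields $\bbP(\cE^c)\le C/\log N$.

\emph{Step 3: the planted law.} Under $\bbP_q$ the coordinates of $\bv$ are i.i.d. Each is distributed as $(S_1+S_2)/\sqrt{2(1+q)}$ under the bounded tilt $p_q$, and so is uniformly subgaussian. The derivative of $z\psi(z)$ has Gaussian mean $s$, while $\E\psi'(Z)=0$. Lemma~\ref{l:gauss} therefore gives
\[
  \E_qv_1^2=\frac{\E_{\bg}[(S_1^2+S_1S_2)\psi(S_1)\psi(S_2)]}{(1+q)\Phi(q)}
  =\frac{s+s^2q}{1+q}+O(q^2)=s+sbq+O(q^2).
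\]
By Bernstein's inequality, typically
\[
  \Delta=\big(m|b|-\sqrt{mN}\big)+ms|b|q+O\big(Nq^2+\sqrt N\log N\big).
\]
The first bracket is $O(N^{2/3})$. For $q_N\le q\le1/\log N$ we conclude that $\Delta\ge cN^{2/3}\log^3N$.

Now take $f(t)=1-t$, so that $u_1=1$. By \eqref{e:test}, typically $D(\omega+\kappa)\ge cN^{1/3}\log^3N$. This cannot happen on $\cE$, because $0<D\le N^{-1/6}\log^2N$ implies $D(\omega+\kappa)\le D(2\kappa+D)\le CN^{1/3}\log^2N$.
\end{proof}

\section{Smoothing the activation}
\label{s:smooth}

The idea is that two activations whose first Hermite coefficients agree have partition functions that are polynomially close in $L^2$.

\begin{proof}[Proof of Proposition~\ref{p:smooth}]
Take $c_0$ and $k$ from Lemma~\ref{l:second}. In this proof $\|\cdot\|$ is the Gaussian $L^2$ norm.

\emph{Step 1: moment matching.} We show that for every $\eta>0$ there is a regular $\tilde\psi$ with $\|\tilde\psi-\psi\|<\eta$ and $\Pi\tilde\psi=\Pi\psi$, where
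\[
  \Pi f=\big(\E[Z^jf(Z)]\big)_{j=0,2,\ldots,3k}.
\]
Let $\cC$ be the convex set of regular $f$ with $\|f-\psi\|<\eta$. By truncation and mollification, the closure of $\cC$ contains every nonnegative even $f$ with $\|f-\psi\|<\eta$. Choose $L$ such that $\psi_L=\psi\one_{[-L,L]}$ has $\|\psi_L\|>0$. The closure of $\cC$ then contains $\psi+P\psi_L$ for every even polynomial $P$ of degree at most $3k$ with small enough coefficients.

The linear map $P\mapsto\Pi(P\psi_L)$ is injective, since $\Pi(P\psi_L)=0$ forces $\E[P(Z)^2\psi_L(Z)]=0$. It acts between spaces of equal dimension, so it is bijective. Hence $\Pi\psi$ is an interior point of the closure of $\Pi(\cC)$. A convex set in finite dimensions contains the interior of its closure, so $\Pi\psi\in\Pi(\cC)$, as claimed.

\emph{Step 2: comparison.} By Step 1 and evenness, the Hermite coefficients of $\tilde\psi$ satisfy $\tilde a_j=a_j$ for $j\le3k$. In particular, $\tilde\psi$ has mean $1$ and the same $s$ as $\psi$. Put $\widetilde\Phi(q)=\sum_j\tilde a_j^2q^j$ and $\Psi(q)=\sum_ja_j\tilde a_jq^j$. For $\Lambda\in\{\widetilde\Phi,\Psi\}$, Cauchy--Schwarz gives
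\[
  |\Lambda(q)-\Phi(q)|\le\eta\,(2\|\psi\|+\eta)\,q^{3k}\le\frac{c_0}{4\alpha}\,q^{3k}
\]
once $\eta$ is fixed small enough. Since $\Phi\ge1$, the second moment rate of $\tilde\psi$ is at most $\cF_\ast(q)+\frac14c_0q^k\le-\frac34c_0q^k$. Thus $\tilde\psi$ satisfies Assumption~\ref{a:2mt}. For the same reason,
\[
  |\Lambda^M-\Phi^M|\le M\,|\Lambda-\Phi|\max(|\Lambda|,\Phi)^{M-1}\le CNq^{3k}e^{c_0Nq^k/4}\,\Phi^M .
\]
Expanding the square and applying \eqref{e:second-k}, we obtain
\[
  \E\big[(W_M^\ast-\widetilde W_M^\ast)^2\big]=\int\big(\Phi^M-2\Psi^M+\widetilde\Phi^M\big)\,\de\rho^\ast
  \le CN^2\sup_q\,q^{3k}e^{-c_0Nq^k/4}\le\frac CN .\qedhere
\]
\end{proof}

\section{Proof of the spherical free energy CLT}
\label{s:clt}

In this section $\psi$ is regular, the spherical model satisfies Assumption~\ref{a:2mt}, and $W_m=W_m^\sph$. All estimates are uniform in $\lambda\in[1/\log N,1]$ and $0\le m<M_0$. Define
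\[
  A_m=\E W_m^\lambda,\qquad \hE_m[Y]=\frac{\E[W_m^\lambda Y]}{A_m},\qquad \nu_m(f)=\hE_m\la f\ra_m,\qquad r_m=\Big(\frac{\log^3N}{N\delta_m}\Big)^{1/2}.
\]
By \eqref{e:M0} we have $cN^{2/3}\log^{-7}N\le N\delta_m\le N$, and therefore
\begin{equation}\label{e:r}
  r_m^2\le Nr_m^4=o(1).
\end{equation}
Theorem~\ref{t:clt} follows from the next two statements and a continuity theorem.

\begin{lem}[Proved in \S\ref{ss:apriori}]\label{l:apriori}
We have $\nu_m(R^4)\le2r_m^4$.
\end{lem}

\begin{ppn}[Proved in \S\ref{ss:cavity}]\label{p:cavity}
We have
\begin{gather}
  \frac{A_{m+1}}{A_m}=1+\frac{\lambda(\lambda-1)b^2}4\,\nu_m(R^2)+O(r_m^3),\label{e:increment}\\
  N\delta_m\,\nu_m(R^2)+(2-\lambda)sb^2(m+1)\,\nu_m(T)=1+O(Nr_m^4).\label{e:cavity}
\end{gather}
\end{ppn}

\begin{fac}[\cite{MRS06}]\label{f:mgf}
Let $X_N$ and $X$ be real random variables. If $\E e^{tX_N}\to\E e^{tX}<\infty$ for all $t$ in a nonempty open interval, then $X_N\to X$ in distribution.
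\end{fac}

\begin{proof}
Fix $t_0$ in the interval and tilt each law by $e^{t_0x}$. The tilted moment generating functions converge near $0$, so the tilted laws converge weakly by Curtiss's theorem \cite{Cur42}. Testing against $e^{-t_0x}f(x)$ gives $\E f(X_N)\to\E f(X)$ for every $f\in C_c(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:clt}]
Let $\eta_m=N\delta_m\nu_m(R^2)-1$, so that $\eta_m\ge-1$. The matrix $\la\bx\bx^\top\ra_m$ is positive semidefinite, and hence
\[
  \la T\ra_m=\operatorname{Tr}\big(\la\bx\bx^\top\ra_m^3\big)\ge0 .
\]
Also $\nu_m(T)\le\nu_m(R^4)^{3/4}\le2r_m^3$, by H\"older's inequality and Lemma~\ref{l:apriori}. So \eqref{e:cavity} gives $-CNr_m^3\le\eta_m\le CNr_m^4$. Together with \eqref{e:r}, these bounds show that
\begin{equation}\label{e:eta}
  |\eta_m|\le C\min(1,Nr_m^3).
\end{equation}
Take logarithms in \eqref{e:increment} and sum over $m$. Since $A_0=1$ and $\nu_m(R^2)\le2r_m^2$, we get
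\begin{equation}\label{e:logA}
  \log A_{M_0}=\frac{\lambda(\lambda-1)}2\,V+O\Big(\sum_{m<M_0}r_m^3\Big),\qquad
  V=\frac12\sum_{m<M_0}\frac{b^2(1+\eta_m)}{N\delta_m}.
\end{equation}

\emph{High temperature.} If $\theta<1$, then $\delta_m\ge1-\theta>0$, so $Nr_m^3=o(1)$ uniformly in $m$. The error term in \eqref{e:logA} is then $o(1)$, and
\[
  V=\frac12\int_0^\alpha\frac{b^2\,\de u}{1-b^2u}+o(1)=\sigma^2+o(1).
\]

\emph{Criticality.} If $\theta=1$, put $d_m=\alpha N-m$ and $\tau=N^{2/3}\log^3N$. Then
\[
  N\delta_m=b^2d_m,\qquad Nr_m^3\asymp(\tau/d_m)^{3/2},\qquad d_{M_0}\asymp N^{2/3}\log^{-7}N .
\]
The error term in \eqref{e:logA} is $O(d_{M_0}^{-1/2}\log^{9/2}N)=o(1)$. Moreover,
\[
  \sum_{m<M_0}\frac1{d_m}=\log\frac{N}{d_{M_0}}+O(1),\qquad
  \sum_{m<M_0}\frac{|\eta_m|}{d_m}\le C\log\frac{\tau}{d_{M_0}}+C,
\]
where the second bound follows from \eqref{e:eta} by splitting the sum at $d_m=\tau$. Hence
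\[
  V=\tfrac16\log N+O(\log\log N)=\sigma^2+o(\sigma).
\]

\emph{Conclusion.} Suppose $s\ne1$, and let $X_N=(\log W_{M_0}+\sigma^2/2)/\sigma$. For each small fixed $t>0$, the exponent $\lambda=t/\sigma$ lies in $[1/\log N,1]$ for large $N$. In both regimes $\lambda(V-\sigma^2)\to0$, so
\[
  \log\E e^{tX_N}=\frac{\lambda\sigma^2}2+\frac{\lambda(\lambda-1)\sigma^2}2+o(1)=\frac{t^2}2+o(1).
\]
Fact~\ref{f:mgf} gives $X_N\to\cN(0,1)$. If $s=1$, then $V=0$, so $\E W_{M_0}^\lambda\to1$ for each fixed $\lambda\in(0,1)$. Fact~\ref{f:mgf} with $X=0$ then gives $\log W_{M_0}\to0$ in probability.
\end{proof}

\subsection{Proof of Lemma~\ref{l:apriori}}
\label{ss:apriori}

\begin{proof}
Let $Y=\la\one\{|R|>r_m\}\ra_m\in[0,1]$. By \eqref{e:second-delta},
\[
  \E W_m^2\le CN,\qquad \E[W_m^2Y]=\int_{|q|>r_m}\Phi^m\,\de\rho^\sph\le CNe^{-c\log^3N}.
\]
The Paley--Zygmund inequality gives $\bbP(W_m\ge\frac12)\ge c/N$, so $A_m\ge c/N$. Since $Y\le Y^{\lambda/2}$ and $\lambda\ge1/\log N$, Jensen's inequality gives
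\[
  \E[W_m^\lambda Y]\le\E\big[(W_m^2Y)^{\lambda/2}\big]\le\big(\E[W_m^2Y]\big)^{\lambda/2}\le e^{-c\log^2N}.
\]
Thus $\nu_m(R^4)\le r_m^4+CNe^{-c\log^2N}$. This is at most $2r_m^4$, because $r_m^4\ge N^{-2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:cavity}}
\label{ss:cavity}

We first compute the effect of one fresh constraint on an arbitrary measure. Gaussian integration by parts gives the three constants that will appear:
\begin{equation}\label{e:constants}
  \E\psi''(Z)=b,\qquad \E[Z\psi'(Z)]=b,\qquad \E[\psi(Z)+Z\psi'(Z)]=s .
\end{equation}

\begin{lem}\label{l:row}
Let $\la\cdot\ra$ average over independent replicas from any probability measure on $\mathbb S^{N-1}$, and put $\xi=\la\psi(S_1)\ra-1$. Let $f,h$ be tame. The following hold uniformly in $N$, in the measure, and in $p\in[-2,1]$, with constants that may depend on $f$ and $h$.
\begin{enumerate}[label=(\alph*)]
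  \item\label{i:row-mass} $\E_{\bg}(1+\xi)^p=1+\frac14p(p-1)b^2\la R^2\ra+O(\la R^4\ra^{3/4})$.
  \item\label{i:row-even} If $f,h$ are even and $U=\la R^2f(S_1)h(S_2)\ra$, then
  \[
    \E_{\bg}[U(1+\xi)^p]=\E f(Z)\,\E h(Z)\,\la R^2\ra+O(\la R^4\ra).
  \]
  \item\label{i:row-odd} If $f,h$ are odd and $U=\la Rf(S_1)h(S_2)\ra$, then
  \[
    \E_{\bg}[U(1+\xi)^p]=\E f'(Z)\,\E h'(Z)\,\big(\la R^2\ra+pb\la T\ra\big)+O(\la R^4\ra).
  \]
\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma~\ref{l:gauss} with at most four replicas, so that $\la r^4\ra\le6\la R^4\ra$. A term of order $\ell$ in that expansion is a product of $\ell$ overlaps and of $\prod_i\E f_i^{(n_i)}(Z)$, where $\sum_in_i=2\ell$ and each $n_i\le\ell$. The term vanishes unless every odd $f_i$ has $n_i$ odd and every even $f_i$ has $n_i$ even. A factor $\bar\psi=\psi-1$ requires $n_i\ge2$, since it is even and centered.

Four factors $\bar\psi$ therefore require $\ell\ge4$. With \eqref{e:Phi}, this gives
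\begin{equation}\label{e:xi}
  \E_{\bg}\xi=0,\qquad \E_{\bg}\xi^2=\la\Phi(R)\ra-1=\tfrac12b^2\la R^2\ra+O(\la R^4\ra),\qquad \E_{\bg}\xi^4=O(\la R^4\ra).
\end{equation}
As $\psi$ is regular, $1+\xi$ lies in a fixed compact subset of $(0,\infty)$. So $(1+\xi)^p=1+p\xi+\frac12p(p-1)\xi^2+O(|\xi|^3)$, and \ref{i:row-mass} follows from \eqref{e:xi}.

In case \ref{i:row-even}, it is immediate that $\E_{\bg}U^2=O(\la R^4\ra)$. The same bound holds in case \ref{i:row-odd}, because four odd factors require $\ell\ge2$. By Cauchy--Schwarz and \eqref{e:xi}, $\E_{\bg}[|U|\xi^2]=O(\la R^4\ra)$ in both cases. Hence
\[
  \E_{\bg}[U(1+\xi)^p]=\E_{\bg}U+p\,\E_{\bg}[U\xi]+O(\la R^4\ra).
\]
It remains to evaluate two terms, where we write $\xi=\la\bar\psi(S_3)\ra$. For even $f,h$,
\[
  \E_{\bg}[f(S_1)h(S_2)]=\E f(Z)\,\E h(Z)+O(r^2),\qquad \E_{\bg}[f(S_1)h(S_2)\bar\psi(S_3)]=O(r^2).
\]
Multiplying by $R^2$ and averaging proves \ref{i:row-even}. For odd $f,h$,
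\begin{align*}
  \E_{\bg}[f(S_1)h(S_2)]&=\E f'(Z)\,\E h'(Z)\,R_{12}+O(r^3),\\
  \E_{\bg}[f(S_1)h(S_2)\bar\psi(S_3)]&=\E f'(Z)\,\E h'(Z)\,b\,R_{13}R_{23}+O(r^3).
\end{align*}
In the last line, the only surviving term with $\ell\le2$ has $(n_1,n_2,n_3)=(1,1,2)$. Multiplying by $R$ and averaging proves \ref{i:row-odd}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cavity}]
We use Lemma~\ref{l:row} with $\la\cdot\ra=\la\cdot\ra_m$ and $\bg=\bg^{m+1}$. Then $W_{m+1}=W_m(1+\xi)$, so $A_{m+1}/A_m=\hE_m\E_{\bg}(1+\xi)^\lambda$. Now \eqref{e:increment} follows from Lemma~\ref{l:row}\ref{i:row-mass}, Jensen's inequality and Lemma~\ref{l:apriori}.

For \eqref{e:cavity}, fix $\bx^2$ and view $R$ as a function of $\bx^1\in\mathbb S^{N-1}$. Its spherical gradient is $\bx^2-R\bx^1$, which has squared norm $1-R^2$, and its spherical Laplacian is $-(N-1)R$. So for smooth $H$,
\[
  (N-1)\int R\,H\,\mu^\sph(\de\bx^1)=\int(\nabla H,\,\bx^2-R\bx^1)\,\mu^\sph(\de\bx^1).
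\]
Choose $H=R\prod_{a\le m+1}\psi((\bg^a,\bx^1))/W_{m+1}$, and average $\bx^2$ over the Gibbs measure with $m+1$ constraints. This gives the exact identity
\begin{equation}\label{e:ibp}
  N\la R^2\ra_{m+1}=1+\sum_{a=1}^{m+1}\Big\la R\,\frac{\psi'}{\psi}\big((\bg^a,\bx^1)\big)\,(\bg^a,\,\bx^2-R\bx^1)\Big\ra_{m+1}.
\end{equation}
Multiply \eqref{e:ibp} by $W_{m+1}^\lambda/A_m$ and take expectations. By symmetry, each summand contributes as much as the one with $a=m+1$. For any function $F$ of two replicas,
\[
  W_{m+1}^\lambda\la F\ra_{m+1}=W_m^\lambda(1+\xi)^{\lambda-2}\la F\psi(S_1)\psi(S_2)\ra_m .
\]
We therefore obtain
\[
  N\,\hE_m\E_{\bg}\big[U_0(1+\xi)^{\lambda-2}\big]=\frac{A_{m+1}}{A_m}+(m+1)\,\hE_m\E_{\bg}\big[(U_1-U_2)(1+\xi)^{\lambda-2}\big],
\]
where
\[
  U_0=\la R^2\psi(S_1)\psi(S_2)\ra_m,\qquad U_1=\la R\,\psi'(S_1)\,S_2\psi(S_2)\ra_m,\qquad U_2=\la R^2S_1\psi'(S_1)\,\psi(S_2)\ra_m .
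\]
Apply Lemma~\ref{l:row}\ref{i:row-even} to $U_0$ and $U_2$, and Lemma~\ref{l:row}\ref{i:row-odd} to $U_1$, with $p=\lambda-2$ and the constants \eqref{e:constants}. Lemma~\ref{l:apriori} bounds the errors, and $A_{m+1}/A_m=1+O(r_m^2)$ by \eqref{e:increment}. The result is
\[
  N\nu_m(R^2)=1+(m+1)\Big[bs\big(\nu_m(R^2)-(2-\lambda)b\,\nu_m(T)\big)-b\,\nu_m(R^2)\Big]+O(r_m^2+Nr_m^4).
\]
Finally, $bs-b=b^2$ and $N-(m+1)b^2=N\delta_m-b^2$. The leftover term $b^2\nu_m(R^2)$ is $O(r_m^2)$, and $r_m^2\le Nr_m^4$ by \eqref{e:r}. This proves \eqref{e:cavity}.
\end{proof}

\end{document}
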